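\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathscr O}
\newcommand{\hq}{/\!\!/}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\mult}{mult}
\newtheorem{thn}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{rems}[thm]{Remarks}

\begin{document}
\title{Projectivity of K\"ahler quotients by averaging on a resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Greb's theorem that compact momentum map quotients of algebraic varieties with $1$-rational singularities are projective. The main point is that averages over a maximal compact subgroup stay bounded near the exceptional set of a resolution of the quotient. This elementary estimate replaces the algebraic slice theorem and the refinement of Boutot's theorem on which the original proof rests.
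\end{abstract}
\maketitle

\section*{Introduction}
Momentum maps produce quotients for actions of reductive groups even when no line bundle is given. Let $G$ be a complex reductive group acting holomorphically on a K\"ahler space $X$, and suppose that a maximal compact subgroup $K$ acts in a Hamiltonian fashion with momentum map $\mu\colon X\to\Lie(K)^*$. By work of Heinzner and Loose \cite{HL}, the semistable set
\[
X(\mu):=\{x\in X\mid \overline{G\cdot x}\cap\mu^{-1}(0)\neq\emptyset\}
\]
has a quotient $X(\mu)\hq G$, which is a complex space homeomorphic to $\mu^{-1}(0)/K$. The construction is transcendental. Nevertheless, Greb proved that for an algebraic action the outcome is projective as soon as it is compact, under a mild condition on the singularities.

\begin{thn}[Projectivity Theorem, {\cite[Theorem 1]{G1}}]\label{main}
Let $G=K^\C$ be a complex reductive group, and let $X$ be an algebraic Hamiltonian $G$-variety with $1$-rational singularities. If the zero fibre of the momentum map $\mu$ is compact, then the complex space $X(\mu)\hq G$ is projective algebraic.
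\end{thn}

The group may be disconnected, the variety need be neither complete nor quasi-projective, and the K\"ahler class is arbitrary. Special cases with $X$ smooth go back to Sjamaar \cite{Sj} and to Heinzner and Migliorini \cite{HM}. The purpose of this note is to give a simpler proof of Theorem~\ref{main}.

The proof in \cite{G1} shows that $Q=X(\mu)\hq G$ is Moishezon and has $1$-rational singularities. It then smooths the K\"ahler structure of $Q$ by a theorem of Varouchas \cite{Va} and quotes Namikawa's projectivity criterion \cite{Na}. The hard part is the statement on singularities. Sumihiro's theorem, an algebraic slice theorem and equivariant resolution reduce it to a refinement \cite{G2} of Boutot's theorem \cite{Bo}. Greb later removed this reduction by proving the refinement for complex spaces \cite{G3}. Both \cite{G2} and \cite{G3} argue by induction over hyperplane sections and use local cohomology, duality and Grauert--Riemenschneider vanishing.

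We replace all of this work on singularities by one observation. Let $Z\to Q$ be a resolution, and let $g\colon\widetilde U\to Z$ lift the quotient map to a resolution $\widetilde U$ of $X(\mu)$. Away from the exceptional set, averaging over $K$ retracts $g_*\OO_{\widetilde U}$ onto $\OO_Z$. \emph{The averages can be computed on the compact set $\mu^{-1}(0)$, so they are locally bounded and extend across the exceptional set.} Hence an additive Cousin problem on an open subset of $Z$ can be solved by solving it upstairs and averaging. Cocycles are also averaged in \cite{G2,G3}, but on the quotient itself, and the vanishing theorem serves there to transfer the result to $Z$. Averaging on $Z$ makes the transfer unnecessary.

The other two steps adapt known arguments, and we prove them in full. Our proof that $Q$ is Moishezon condenses \cite[Section 3]{G1}, from which we take the use of Rosenlicht's theorem and of graphs. The construction of an ample line bundle follows Moishezon \cite{Mo}, Koll\'ar and Mori \cite[12.1.4]{KM} and Namikawa \cite{Na}, and it ends with Seshadri's criterion, as in Koll\'ar \cite{Ko}. We carry it out with continuous potentials, so that neither Varouchas' nor Namikawa's theorem is quoted. No reduction to connected groups is needed.

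\subsection*{Outline of the paper}
Section~\ref{s:prelim} recalls the general theory of momentum map quotients. In Section~\ref{s:moi} we show that the quotient has a projective resolution. Section~\ref{s:sing} contains the averaging argument and its consequence for line bundles. Theorem~\ref{main} is proved in Section~\ref{s:proof}.

\section{Hamiltonian actions and their quotients}\label{s:prelim}

\subsection{Complex spaces and $1$-rational singularities}
Complex spaces are reduced and second countable, and $\OO$ always denotes the sheaf of holomorphic functions. Algebraic varieties are defined over $\C$ and may be reducible. We write $dd^c=\frac{i}{2\pi}\partial\bar\partial$.

A \emph{resolution} of a complex space $U$ is a proper modification $p\colon\widetilde U\to U$ with $\widetilde U$ smooth. Resolutions exist by Hironaka's theorem, see \cite{BM}. If $U$ is normal, then $p_*\OO_{\widetilde U}=\OO_U$. A normal space has \emph{$1$-rational singularities} if moreover $R^1p_*\OO_{\widetilde U}=0$ for one, equivalently every, resolution. For varieties this agrees with the algebraic notion, since higher direct images under proper morphisms commute with analytification.

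\subsection{Analytic Hilbert quotients}
Let $G=K^\C$ act holomorphically on a complex space $U$. An \emph{analytic Hilbert quotient} is a surjective, invariant, locally Stein holomorphic map $\pi\colon U\to Q$ with $\OO_Q=(\pi_*\OO_U)^G$. The definition is stable under restriction to open subsets of $Q$ and under products with a manifold on which $G$ acts trivially. We use the following standard properties, see \cite{HMP}.
\begin{enumerate}
\item[(H1)] Preimages of Stein open sets are Stein.
\item[(H2)] Invariant holomorphic maps on $U$ factor holomorphically through $\pi$.
\item[(H3)] If $Y\subset U$ is a closed $G$-stable analytic subset, then $\pi(Y)$ is a closed analytic subset of $Q$, and $Y\to\pi(Y)$ is an analytic Hilbert quotient.
\end{enumerate}

\begin{lemma}\label{normal}
Let $U$ be normal. If $B$ is a nowhere dense analytic subset of an open set $V\subset Q$, then $\pi^{-1}(B)$ is nowhere dense in $\pi^{-1}(V)$. Moreover, $Q$ is normal.
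\end{lemma}
\begin{proof}
The interior of $\pi^{-1}(B)$ is $G$-stable, and by the identity theorem it is a union of connected components of $\pi^{-1}(V)$. Its characteristic function therefore descends to a holomorphic function on $V$. This function vanishes outside $B$, hence everywhere, which proves the first claim.

The pull-back of a bounded holomorphic function on $V\setminus B$ now extends to the normal space $\pi^{-1}(V)$. The extension is invariant by continuity, so it descends to $V$. Thus Riemann's extension theorem holds on $Q$, that is, $Q$ is normal.
\end{proof}

\subsection{K\"ahler structures and momentum maps}
A continuous real function $\rho$ on a complex space is \emph{strictly plurisubharmonic} if, for every point $x$ and every smooth real function $\tau$ near $x$, there is an $\varepsilon>0$ such that $\rho+\varepsilon\tau$ is plurisubharmonic near $x$. A \emph{K\"ahler structure} consists of such functions $\rho_j$, the \emph{potentials}, on the members of an open cover, such that each $\rho_j-\rho_l$ is locally the real part of a holomorphic function.

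An \emph{algebraic Hamiltonian $G$-variety} is a variety $X$ with an algebraic $G$-action, a $K$-invariant K\"ahler structure $\omega$ with smooth potentials, and a \emph{momentum map}. The latter is a smooth $K$-equivariant map $\mu\colon X\to\Lie(K)^*$ satisfying $d\langle\mu,\xi\rangle=\iota_{\xi_X}\omega$ for all $\xi\in\Lie(K)$ on every $K$-stable complex submanifold. These data enter the proof only through the basic theorem of K\"ahler reduction, which is also the starting point of \cite{G1} and does not involve the algebraic structure.

\begin{thm}[\cite{HL,HHL}]\label{reduction}
The set $X(\mu)$ is open and $G$-stable, and it has an analytic Hilbert quotient $X(\mu)\to X(\mu)\hq G$. The induced map $\mu^{-1}(0)/K\to X(\mu)\hq G$ is a homeomorphism, and $X(\mu)\hq G$ carries a K\"ahler structure with continuous potentials.
\end{thm}

\subsection{The setup}
From now on, $X$ is as in Theorem~\ref{main}. By Theorem~\ref{reduction} and Lemma~\ref{normal}, the space $X(\mu)\hq G$ is compact and normal. It has finitely many connected components, and it suffices to prove that each of them is projective.

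We fix a component $Q$ and let $U\subset X(\mu)$ be its preimage. We write $\pi\colon U\to Q$ for the quotient map and put $M:=\mu^{-1}(0)\cap U$. Then $Q$ is irreducible, $U$ has $1$-rational singularities, and
\begin{equation}\label{M}
M\text{ is compact and $K$-stable, with }\pi(M)=Q.
\end{equation}

\section{Meromorphic functions on the quotient}\label{s:moi}
An irreducible compact complex space of dimension $d$ is \emph{Moishezon} if it carries $d$ algebraically independent meromorphic functions. Every Moishezon space has a resolution by a projective manifold \cite{Mo}.

We use Rosenlicht's theorem \cite{Ro} in the following form. Every non-empty algebraic $G$-variety $Y$ contains a non-empty $G$-stable Zariski-open set $Y_0$ with a regular map $\varphi\colon Y_0\to\PP_n$ whose non-empty fibres are the $G$-orbits in $Y_0$. (If $Y$ is reducible, apply the theorem to the stabiliser of one component, acting on the complement of the other components.)

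\begin{prop}\label{moishezon}
The space $Q$ is Moishezon.
\end{prop}
\begin{proof}
Among the $G$-stable Zariski-closed subsets $Y\subset X$ with $\pi(Y\cap U)=Q$, choose a minimal one. Let $\varphi\colon Y_0\to\PP_n$ be as above. By (H3) and minimality,
\[
A:=\pi\bigl((Y\setminus Y_0)\cap U\bigr)
\]
is a proper analytic subset of $Q$. The set $Y\cap\pi^{-1}(Q\setminus A)$ lies in $Y_0$. By (H3) and (H2), on this set we have $\varphi=s\circ\pi$ for a holomorphic map $s\colon Q\setminus A\to\PP_n$. Since $\varphi$ separates orbits, $s$ is injective.

Let $\Gamma\subset Y\times\PP_n$ be the Zariski closure of the graph of $\varphi$. It is $G$-stable. By (H3) for $\pi\times\mathrm{id}_{\PP_n}$, the image of $\Gamma\cap(U\times\PP_n)$ in $Q\times\PP_n$ is analytic. Over $Q\setminus A$ this image is the graph of $s$. Hence the closure of that graph is analytic, and $s$ is a meromorphic map on $Q$. By the theorems of Remmert and Chow its image is a projective variety, which has dimension $\dim Q$ because $s$ is injective. Pulling back rational functions from the image proves the claim.
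\end{proof}

We fix a resolution $f\colon Z\to Q$ with $Z$ projective. We also fix a proper analytic subset $B\subset Q$ such that $f$ is biholomorphic over $Q\setminus B$, and we put $E:=f^{-1}(B)$.

\section{Singularities of the quotient}\label{s:sing}

\subsection{Averaging on a resolution}
The closure of $\{(x,z)\in U\times Z\mid \pi(x)=f(z)\notin B\}$ is an analytic subset of $U\times Z$. Its projection to $U$ is proper, and it is biholomorphic over $U\setminus\pi^{-1}(B)$, which is dense by Lemma~\ref{normal}. Resolving this analytic set, we obtain a resolution $p\colon\widetilde U\to U$ and a holomorphic map $g\colon\widetilde U\to Z$ with
\[
f\circ g=\pi\circ p.
\]
We do not need any group to act on $\widetilde U$.

\begin{lemma}[Averaging Lemma]\label{average}
There is a homomorphism of sheaves of abelian groups $R\colon g_*\OO_{\widetilde U}\to\OO_Z$ such that $R(c\circ g)=c$ for every local section $c$ of $\OO_Z$.
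\end{lemma}
\begin{proof}
Let $W\subset Z$ be open, and let $h\in\OO(g^{-1}(W))$. The set $W':=f(W\setminus E)$ is open in $Q$, and $g^{-1}(W\setminus E)=p^{-1}(\pi^{-1}(W'))$. As $U$ is normal, on this set we have $h=h_0\circ p$ for a unique $h_0\in\OO(\pi^{-1}(W'))$. The average of $h_0$ with respect to the Haar probability measure of $K$ is holomorphic and $K$-invariant. It is therefore $G$-invariant and descends to $W'\cong W\setminus E$. We thus obtain a holomorphic function $R(h)$ on $W\setminus E$ with
\[
R(h)(z)=\int_K h_0(k\cdot x)\,dk\qquad\text{for any }x\in\pi^{-1}(f(z)).
\]

Let $T\subset W$ be compact. Since $p$ is proper, $S:=p^{-1}(M)\cap g^{-1}(T)$ is a compact subset of $g^{-1}(W)$. Given $z\in T\setminus E$, we may take $x\in M$ in the formula above, by \eqref{M}. For $k\in K$ choose $y\in p^{-1}(k\cdot x)$. Then $f(g(y))=f(z)\notin B$, so $g(y)=z$. Hence $y\in S$ and $h_0(k\cdot x)=h(y)$. It follows that
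\[
\sup_{T\setminus E}|R(h)|\le\sup_S|h|<\infty .
\]
By Riemann's extension theorem, $R(h)$ extends uniquely to a holomorphic function on $W$. The map $R$ is additive, commutes with restrictions and satisfies $R(c\circ g)=c$, because these identities hold outside $E$.
\end{proof}

\begin{prop}\label{vanishing}
For every Stein open set $V\subset Q$ we have $H^1(f^{-1}(V),\OO_Z)=0$.
\end{prop}
\begin{proof}
Put $\widetilde V:=g^{-1}(f^{-1}(V))=p^{-1}(\pi^{-1}(V))$. Since $p_*\OO_{\widetilde U}=\OO_U$ and $R^1p_*\OO_{\widetilde U}=0$, and since $\pi^{-1}(V)$ is Stein by (H1), we have
\[
H^1(\widetilde V,\OO_{\widetilde U})=H^1(\pi^{-1}(V),\OO_U)=0 .
\]
Let $(c_{ij})$ be a holomorphic $1$-cocycle for an open cover $(W_i)$ of $f^{-1}(V)$. The first \v Cech cohomology group of any open cover injects into sheaf cohomology. Applying this to the cover $(g^{-1}(W_i))$ of $\widetilde V$, we find $h_i\in\OO(g^{-1}(W_i))$ with $c_{ij}\circ g=h_i-h_j$. Then $c_{ij}=R(h_i)-R(h_j)$.
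\end{proof}

\begin{rem}
In particular, $Q$ has $1$-rational singularities. The injectivity of \v Cech cohomology for an arbitrary cover fails in higher degrees, so the argument does not reprove Boutot's theorem on rational singularities. Degree one is all that Theorem~\ref{main} requires.
\end{rem}

\subsection{Descent of line bundles}
The next lemma is the argument of \cite[12.1.4]{KM}. It uses a classical fact \cite[Corollary 1.4.38]{La}: if a line bundle on a projective scheme has degree zero on every curve, then a positive power of it is a deformation of the trivial bundle. In particular, that power has first Chern class zero.

\begin{lemma}\label{descent}
Let $N$ be a line bundle on $Z$ which has degree zero on every curve contracted by $f$. Then $N^{\otimes m}\cong f^*L$ for some $m>0$ and some line bundle $L$ on $Q$.
\end{lemma}
\begin{proof}
Let $q\in Q$. The fibre $f^{-1}(q)$ is projective, so $c_1(N^{\otimes m})$ vanishes in $H^2(f^{-1}(q),\Z)$ for some $m>0$. As $f$ is proper, this group is the direct limit of the groups $H^2(f^{-1}(V),\Z)$ over the Stein neighbourhoods $V$ of $q$. Hence $c_1(N^{\otimes m})$ vanishes on some such $f^{-1}(V)$. By the exponential sequence and Proposition~\ref{vanishing}, $N^{\otimes m}$ is trivial there.

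Since $Q$ is compact, one $m$ serves for all $q$. Since $f_*\OO_Z=\OO_Q$, the sheaf $L:=f_*N^{\otimes m}$ is then invertible, and $f^*L\cong N^{\otimes m}$.
\end{proof}

\section{An ample line bundle on the quotient: Proof of Theorem 1}\label{s:proof}

\subsection{Three classical facts about curves}
We write $L\cdot C$ for the degree of a line bundle $L$ on a compact curve $C$.
\begin{enumerate}
\item[(C1)] (Lefschetz; see \cite[Section 1]{Ko}.) On a projective manifold, a rational combination of curves on which every line bundle has degree zero vanishes in rational homology.
\item[(C2)] (Lelong, Thie; see \cite[Chapter 3, Section 2]{GH}.) Let $C$ be a closed analytic curve in an open ball of radius $1$ in $\C^n$, passing through the centre $q$. Then $\int_C dd^c|z|^2\ge\mult_qC$.
\item[(C3)] (Seshadri; see \cite[Theorem 8]{Ko}.) A line bundle $L$ on a Moishezon space is ample if there is an $\varepsilon>0$ such that $L\cdot C\ge\varepsilon\mult_qC$ for every irreducible compact curve $C$ and every $q\in C$.
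\end{enumerate}
In \cite{Ko}, (C3) is stated for proper algebraic spaces. Every Moishezon space comes from such a space \cite[Theorem 7.3]{Ar}, and its line bundles are algebraic by GAGA.

\subsection{Proof of Theorem~\ref{main}}
Let $(\rho_j)$ be the K\"ahler structure on $Q$ given by Theorem~\ref{reduction}. Choose a smooth partition of unity $(\chi_l)$ subordinate to its cover, and consider the continuous function $u:=\sum_l\chi_l\rho_l$. The functions $\rho_j-u=\sum_l\chi_l(\rho_j-\rho_l)$ are smooth and have pluriharmonic differences. They define a smooth closed real form
\[
\theta:=dd^c(\rho_j-u)
\]
on $Q$. We will only use its pull-backs to manifolds.

\smallskip
\emph{Step 1. There are line bundles $L_1,\dots,L_r$ on $Q$ and real numbers $a_1,\dots,a_r$ such that}
\begin{equation}\label{degree}
\int_C\theta=\sum_i a_i\,(L_i\cdot C)\qquad\text{for every irreducible curve }C\subset Q.
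\end{equation}
Let $\Lambda\subset H_2(Z,\Q)$ be the span of the classes of curves. Integration of $f^*\theta$ defines a $\Q$-linear map $\lambda\colon\Lambda\to\R$. Choose a $\Q$-basis $a_1,\dots,a_r$ of its image, and write $\lambda=\sum a_i\lambda_i$ with linear forms $\lambda_i\colon\Lambda\to\Q$. Each $\lambda_i$ vanishes on $\ker\lambda$, and hence on all curves contracted by $f$.

By (C1), the Chern classes of line bundles span the dual of $\Lambda$. So a positive multiple of $\lambda_i$ is the degree function of a line bundle on $Z$. By Lemma~\ref{descent}, a further multiple is the degree function of $f^*L_i$ for a line bundle $L_i$ on $Q$. After rescaling the $a_i$ we obtain
\[
\int_Df^*\theta=\sum_i a_i\,(f^*L_i\cdot D)\qquad\text{for every curve }D\subset Z.
\]
Every irreducible curve $C\subset Q$ is the image of an irreducible curve $D\subset Z$, obtained by cutting a component of $f^{-1}(C)$ with general hyperplanes. Dividing by the degree of $D\to C$ gives \eqref{degree}.

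\smallskip
\emph{Step 2. Passing to rational coefficients.}
Fix smooth Hermitian metrics on the $L_i$, with Chern forms $\gamma_i$. By compactness, we can choose $\varepsilon>0$ and finitely many open sets $V_j\subset Q$, with closed embeddings $z_j\colon V_j\to\{z\in\C^{n_j}\mid |z|<2\}$, such that:
\begin{enumerate}
\item[(a)] the sets $\{|z_j|<1\}$ cover $Q$;
\item[(b)] one of the potentials, again denoted by $\rho_j$, is defined on $V_j$, and $\rho_j-2\varepsilon|z_j|^2$ is plurisubharmonic;
\item[(c)] on $V_j$ we have $\gamma_i=dd^c(\tau_{ij}\circ z_j)$, where $\tau_{ij}$ is a smooth real function on the ball with bounded second derivatives.
\end{enumerate}
Indeed, take a local embedding centred at any given point, restrict it to a small ball and rescale. Property (b) is then strict plurisubharmonicity, tested with $\tau=-|z_j|^2$. Property (c) holds for the local weights of the metrics.

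Choose rational numbers $b_i$ so close to $a_i$ that $\varepsilon|z|^2+\sum_i(b_i-a_i)\tau_{ij}$ is plurisubharmonic on the ball for every $j$. Put
\[
\psi_j:=\rho_j+\sum_i(b_i-a_i)\,\tau_{ij}\circ z_j .
\]
By (b), the function $\psi_j-\varepsilon|z_j|^2$ is plurisubharmonic on $V_j$.

\smallskip
\emph{Step 3. The Seshadri estimate.}
Let $C\subset Q$ be an irreducible curve with normalisation $\nu\colon\widehat C\to C$. On the compact Riemann surface $\widehat C$ consider the current
\[
\sigma:=\nu^*\theta+\sum_i(b_i-a_i)\,\nu^*\gamma_i+dd^c(u\circ\nu).
\]
On $\nu^{-1}(V_j)$ it equals $dd^c(\psi_j\circ\nu)$. Hence $\sigma$ is a positive measure, and $\sigma\ge\varepsilon\,dd^c|z_j\circ\nu|^2$ on $\nu^{-1}(V_j)$. The current $dd^c(u\circ\nu)$ vanishes on the test function $1$. So by \eqref{degree}, the total mass of $\sigma$ is $\sum_i b_i(L_i\cdot C)$.

Given $q\in C$, choose $j$ with $|z_j(q)|<1$. The unit ball around $z_j(q)$ lies in $\{|z|<2\}$, and (C2) yields
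\[
\sum_i b_i\,(L_i\cdot C)=\sigma(\widehat C)\ge\varepsilon\int_{C\cap V_j}dd^c|z_j|^2\ge\varepsilon\mult_qC .
\]
Let $m>0$ be a common denominator of the $b_i$. By Proposition~\ref{moishezon} and (C3), the line bundle $\bigotimes_iL_i^{\otimes mb_i}$ is ample. Hence $Q$ is projective, and so is $X(\mu)\hq G$. \qed

\begin{rems}
a) The assumption on the singularities was used only on $X(\mu)$. It cannot be dropped even for the trivial group, since there are complete algebraic surfaces that are K\"ahler but not projective \cite{G4}.

b) In \cite{G1} the theorem is stated for $G$-irreducible $X$, and the general case is deduced in a remark. The proof above does not distinguish between the two cases.
\end{rems}

\end{document}
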